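\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\con}{{}^{\smallfrown}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hereditary families of sublinear density]{Homogeneous sets for hereditary families\\ of sublinear density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a hereditary family of finite subsets of a cardinal $\kappa$, and assume that every set of $N$ points includes a member of $\F$ with at least $d(N)$ points. Must there be an infinite set all of whose finite subsets belong to $\F$? Fremlin asked this for linear $d$, and he showed that on the continuum no function $d(N)=o(N)$ suffices. We prove, in ZFC, that on larger cardinals linear density is not needed. For every infinite cardinal $\lambda$, if $\kappa\geq(2^{(2^\lambda)^+})^+$ and $d(N)\geq N/(\log\log N)^{o(1)}$, then there is such a set of cardinality $\lambda$. We also prove a weighted version, for which the least cardinal forcing an infinite homogeneous set is exactly $(2^{\aleph_0})^+$.
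\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation/Overview}

Let $X$ be an infinite set, and let $\F$ be a nonempty family of finite subsets of $X$ which is \textit{hereditary}, that is, closed under taking subsets. A set $Y\subseteq X$ is \textit{homogeneous} for $\F$ if all finite subsets of $Y$ belong to $\F$. As in \cite{DK}, the \textit{density} of $\F$ is the function
\begin{equation}
d_\F(N)\coloneqq \min_{A\subseteq X,\ |A|=N}\ \max\{|H|: H\subseteq A \text{ and } H\in\F\}.
\end{equation}
We are interested in the following question.

\begin{problem}\label{prob}
Given an infinite cardinal $\lambda$, how large must $|X|$ and $d_\F$ be in order to force a homogeneous set of cardinality $\lambda$?
\end{problem}

\subsubsection{Linear density}
Families with $d_\F(N)\geq\varepsilon N$ for all $N$ are called \textit{$\varepsilon$-filling}. For these families Problem \ref{prob} is the general form of Fremlin's Problem DU \cite{Fr}. The Schreier family $\{H\subseteq\omega: |H|\leq \min H+1\}$ is $\frac12$-filling and has no infinite homogeneous set, so countable sets are too small.

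The published positive answers that we know of require either large cardinals or definability. Apter and D\v{z}amonja \cite{AD} treated Ramsey cardinals. Fremlin \cite[Corollary 6D]{Fr} showed that it is consistent, relative to large cardinals, that every $\varepsilon$-filling family on the continuum has an infinite homogeneous set. Dodos and Kanellopoulos \cite{DK} found perfect homogeneous sets for $C$-measurable $\varepsilon$-filling families on the Cantor set.

Large cardinals appear because $\F$ colors finite sets of all sizes at once. On an $\omega$-Erd\H{o}s cardinal there is an infinite set on which membership in $\F$ depends only on size, and so it is enough that $d_\F$ be unbounded. On every smaller cardinal, Lopez-Abad and Todorcevic \cite{LT} constructed a hereditary family with no infinite homogeneous set which has arbitrarily large members inside every infinite set.

\subsubsection{Sublinear density: an example}
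Up to the continuum, nothing less than linear density can work. This is shown by the following example of Fremlin \cite[Proposition 4B]{Fr}; see also \cite[Example 1]{DK}.

\begin{examp}\label{ex}
Let $f(N)=o(N)$, and choose integers $N_0<N_1<\cdots$ such that $f(N)\leq 2^{-k}N$ whenever $N\geq N_k$. Declare that $H\subseteq\{0,1\}^\omega$ belongs to $\F$ if, for some $k$, we have $|H|\leq N_{k+1}$ and all points of $H$ agree in their first $k$ coordinates. By the pigeonhole principle, $d_\F(N)\geq 2^{-k}N\geq f(N)$ for $N_k\leq N<N_{k+1}$. Two distinct points bound the possible values of $k$, and hence they bound the size of every member of $\F$ which contains them both. Thus $\F$ has no infinite homogeneous set.
\end{examp}

\subsection{The main result}
We show that Example \ref{ex} has no analogue on moderately larger sets. There, the absence of a homogeneous set forces $d_\F(N)/N$ to decay at a definite rate. No axioms beyond ZFC are used in this paper.

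\begin{thm}\label{main}
Let $\lambda$ be an infinite cardinal, let $X$ be a set with
\begin{equation}\label{card}
|X|\geq \big(2^{(2^\lambda)^+}\big)^+,
\end{equation}
and let $\F$ be a nonempty hereditary family of finite subsets of $X$. Then, either
\begin{enumerate}
\item[(i)] $\F$ has a homogeneous set of cardinality $\lambda$, or
\item[(ii)] there exists $c>0$ such that for all sufficiently large $N$ we have
\begin{equation}
d_\F(N)\leq \frac{N}{(\log\log N)^{c}}.
\end{equation}
\end{enumerate}
\end{thm}

For instance, the estimate $d_\F(N)\geq N/\log\log\log N$ for infinitely many $N$ already yields a homogeneous set of cardinality $\lambda$. In particular, the theorem applies to all $\varepsilon$-filling families. Under GCH the cardinal in \eqref{card} is $\lambda^{+4}$.

\subsection{Weighted density}
If points are allowed to carry weights, then both the cardinal and the rate improve. Set
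\begin{equation}
w_\F(N)\coloneqq\inf_\nu\ \max\{\nu(H):H\in\F\},
\end{equation}
where $\nu$ ranges over all probability measures supported on at most $N$ points of $X$. Note that $w_\F(N)\leq d_\F(N)/N$.

\begin{thm}\label{weighted}
Let $\lambda$ be an infinite cardinal, let $X$ be a set with $|X|\geq(2^\lambda)^+$, and let $\F$ be a nonempty hereditary family of finite subsets of $X$. Then, either
\begin{enumerate}
\item[(i)] $\F$ has a homogeneous set of cardinality $\lambda^+$, or
\item[(ii)] there exists $c>0$ such that $w_\F(N)\leq(\log N)^{-c}$ for all sufficiently large $N$.
\end{enumerate}
\end{thm}

The family in Example \ref{ex} satisfies $w_\F(N)\geq2^{-k}$ for $N\leq N_{k+1}$, so its weighted density can decay as slowly as we please. Therefore, for $\lambda=\aleph_0$ the cardinal in Theorem \ref{weighted} is optimal, even if we only ask for an infinite homogeneous set.

\subsection{Outline of the argument}
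Assuming that there is no large homogeneous set, we find a \textit{single} integer $n$ such that the $n$-element non-members of $\F$ contain copies of an explicit sequence of finite hypergraphs with small independence ratio.

In Section \ref{s3} we take an end-homogeneous sequence, as in the proof of the Erd\H{o}s--Rado theorem \cite{ER}. We show that a relation which holds for one tuple from this sequence holds for all the distinguished chains in a copy of any ``marked forest''. This is true regardless of the arity of the relation. In Section \ref{s4} we exhibit a marked forest in which every set without distinguished $n$-chains is small, provided that all levels are given the same weight. This proves Theorem \ref{weighted}.

The weights are essential at that point, since the top level of the forest contains most of its nodes. In Section \ref{s5} we remove them by working in the product of two marked forests. We glue many copies of the configuration along the axis-parallel lines of a discrete hypercube until all levels have the same cardinality. One forest reads the coordinates of the hypercube from the left, and the other reads them from the right. The gluing is in the tradition of Tutte's construction of graphs of large chromatic number \cite{De}. Reading digits in opposite directions is the mechanism behind the van der Corput set and the superlinear incidence patterns between points and axis-parallel rectangles; see, \textit{e.g.}, \cite{BCSTT,CPST}. The proof of Theorem \ref{main} is completed in Section \ref{s6}.

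\section{Combinatorial background}

\subsection{Notation}
For every positive integer $k$ we write $[k]\coloneqq\{1,\dots,k\}$. Logarithms are natural. If $z$ is a finite sequence, then $z\con x$ is obtained by appending the term $x$ to $z$. Maps act on sequences term by term. For a cardinal $\kappa$ we identify $[\kappa]^n$ with the set of strictly increasing sequences of length $n$ in $\kappa$.

\subsection{Marked forests}
A \textit{forest} is a finite partially ordered set in which the elements below any given node are linearly ordered. Its minimal nodes are called \textit{roots}. Every other node has a unique immediate predecessor, its \textit{parent}. The \textit{depth} of a node is the number of nodes strictly below it. A \textit{chain} is a strictly increasing, possibly empty, sequence of nodes.

\begin{defn}\label{marked}
Let $T$ be a forest in which every node $y$ other than a root is assigned a chain $\mathrm{m}(y)$ ending at the parent of $y$. We call $\mathrm{m}(y)$ the \emph{mark} of $y$.
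\begin{enumerate}
\item[(1)] A chain is \emph{active} at a node $x$ if it is empty, or if it is the mark of some node $y\leq x$.
\item[(2)] A \emph{trace} is a chain of the form $z\con x$, where $z$ is active at $x$.
\item[(3)] We say that $T$ is a \emph{marked forest} if every mark is a trace.
\end{enumerate}
\end{defn}

Thus only the empty chain is active at a root. The chains active at any other node $y$ are those active at its parent, together with $\mathrm{m}(y)$. A node may be the last term of many traces, but each of its children activates just one of them.

\begin{defn}
Let $\kappa$ be a cardinal, and let $n\geq2$ be an integer. A relation $R\subseteq[\kappa]^n$ is \emph{rich} if for every marked forest $T$ there is an order-preserving injection $\varphi\colon T\to\kappa$ which maps every trace of length $n$ into $R$.
\end{defn}

\section{Rich relations}\label{s3}

This section contains the set-theoretic part of the argument.

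\begin{prop}\label{rich}
Let $\theta$ be an infinite cardinal, and set $\kappa\coloneqq(2^\theta)^+$. Let $\mathcal{R}$ be a collection of at most $\theta$ relations, each of which is a subset of $[\kappa]^n$ for some integer $n\geq2$ depending on the relation. Then there is a strictly increasing sequence $(t_i)_{i<\theta^+}$ in $\kappa$ with the following property. If $R\in\mathcal{R}$ and $(t_{i_1},\dots,t_{i_n})\in R$ for some $i_1<\dots<i_n<\theta^+$, then $R$ is rich.
\end{prop}

The rest of the section is devoted to its proof.

\subsection{Derived relations}\label{ss3.1}
Let $R\in\mathcal{R}$ have arity $n$. We define sets $G^R_0\supseteq G^R_1\supseteq\cdots$ of nonempty increasing sequences of length at most $n$. Start with
\[ G^R_0\coloneqq[\kappa]^1\cup\dots\cup[\kappa]^{n-1}\cup R. \]
Suppose that $G^R_m$ has been defined, and let $s\in G^R_m$ have length less than $n$ and last term $\gamma$. An \textit{$m$-obstruction} for $s$ is a finite set $Z$ of possibly empty sequences such that $z\con\gamma\in G^R_m$ for every $z\in Z$, while the set
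\begin{equation}\label{E}
E_m(s,Z)\coloneqq\big\{\xi<\kappa: s\con\xi\in G^R_m \text{ and } z\con\xi\in G^R_m\text{ for every } z\in Z\big\}
\end{equation}
is bounded in $\kappa$. Observe that all terms of the sequences in $Z$ are less than $\gamma$. We obtain $G^R_{m+1}$ from $G^R_m$ by deleting all sequences of length less than $n$ which have an $m$-obstruction. For every $m$, the members of $G^R_m$ of length $n$ are precisely the members of $R$.

\subsection{The sequence}
Let $\mathfrak{A}$ be the structure with universe $\kappa$, its usual order, and a predicate for $G^R_m\cap[\kappa]^j$ for all $R$, $m$ and $j$. Types and definability refer to first-order logic in $\mathfrak{A}$. The language has cardinality at most $\theta$. Hence, for every $\gamma<\kappa$ there are at most $2^\theta$ types over subsets of $\gamma$ of cardinality at most $\theta$. Since $\kappa$ is regular, by closing off in $\theta^+$ steps we find $\delta<\kappa$ of cofinality $\theta^+$ with the following properties.
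\begin{enumerate}
\item[(P1)] For every $W\subseteq\delta$ with $|W|\leq\theta$, the type of $\delta$ over $W$ is realized by an ordinal less than $\delta$.
\item[(P2)] Every bounded subset of $\kappa$ which is definable with parameters less than $\delta$ is a subset of $\delta$.
\end{enumerate}

Call a set $W\subseteq\delta$ \textit{closed} if the following holds for all $R$ and $m$: whenever $z$ is a possibly empty sequence in $W$ with $z\con\delta\in G^R_m\setminus G^R_{m+1}$, there is an $m$-obstruction for $z\con\delta$ consisting of sequences in $W$. An obstruction for $z\con\delta$ involves only finitely many ordinals, all less than $\delta$. Therefore every subset of $\delta$ of cardinality at most $\theta$ is contained in a closed set of cardinality at most $\theta$.

By recursion on $i<\theta^+$, choose a closed set $W_i$ with $|W_i|\leq\theta$ which includes $W_{i'}\cup\{t_{i'}\}$ for all $i'<i$. Then use (P1) to choose $t_i<\delta$ such that
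\begin{equation}\label{type}
t_i\text{ and }\delta\text{ have the same type over }W_i.
\end{equation}
In particular, $t_i$ is greater than every element of $W_i$. So the sequence is strictly increasing.

Now fix $R\in\mathcal{R}$ and $i_1<\dots<i_n$ with $(t_{i_1},\dots,t_{i_n})\in R$, and write $G_m$ for $G^R_m$.

\begin{claim}\label{cl}
For every $m$ and every $j\in[n]$ we have $(t_{i_1},\dots,t_{i_j})\in G_m$.
\end{claim}

\begin{proof}
We use induction on $m$. The cases $m=0$ and $j=n$ are clear. Assume that the claim holds for $m$, but that $s\coloneqq(t_{i_1},\dots,t_{i_j})\notin G_{m+1}$ for some $j<n$. Write $s=s'\con t_{i_j}$, and note that $s'$ is a sequence in $W_{i_j}$. By \eqref{type}, we have $s'\con\delta\in G_m\setminus G_{m+1}$. Since $W_{i_j}$ is closed, $s'\con\delta$ has an $m$-obstruction $Z$ consisting of sequences in $W_{i_j}$. In particular,
\begin{equation}\label{zdelta}
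z\con\delta\in G_m\ \text{ for every } z\in Z.
\end{equation}
The assertion that $Z$ is an $m$-obstruction for $s'\con x$ is a first-order property of $x$ with parameters in $W_{i_j}$. Thus, by \eqref{type}, the set $Z$ is also an $m$-obstruction for $s$.

On the other hand, $s\con t_{i_{j+1}}\in G_m$ by the inductive assumption. Since $s$ is a sequence in $W_{i_{j+1}}$, it follows from \eqref{type} that $s\con\delta\in G_m$. Together with \eqref{zdelta}, this gives $\delta\in E_m(s,Z)$. But $E_m(s,Z)$ is bounded, and it is definable with parameters less than $\delta$. This contradicts (P2).
\end{proof}

\subsection{Completion of the proof of Proposition \ref{rich}}
Let $T$ be a marked forest, and set $h\coloneqq|T|$. List the nodes of $T$ so that parents precede their children. We define $\varphi$ along this list, always choosing a value greater than all earlier ones, so that the following holds.
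\begin{enumerate}
\item[($*$)] If $x$ has depth $d$ and $z$ is a chain of length less than $n$ which is active at $x$, then $\varphi(z\con x)\in G_{h-d}$.
\end{enumerate}

At a root, ($*$) only asks that $(\varphi(x))\in G_h$. By Claim \ref{cl} and \eqref{type}, we have $(\delta)\in G_h$. Hence, by (P2), there are unboundedly many admissible values.

Next let $y$ be a node whose parent $x$ has depth $d$, and set $m\coloneqq h-d-1\geq0$. Let $Z$ be the set of all sequences $\varphi(z)$, where $z$ is active at $x$ and has length less than $n$. Set $s\coloneqq\varphi(\mathrm{m}(y))$ if $\mathrm{m}(y)$ has length less than $n$, and $s\coloneqq(\varphi(x))$ otherwise. In both cases $s$ is the image of a trace of length less than $n$ which ends at $x$. By ($*$) applied at $x$, we have $s\in G_{m+1}$, and $z\con\varphi(x)\in G_{m+1}\subseteq G_m$ for every $z\in Z$. Since $s$ has no $m$-obstruction, the set $E_m(s,Z)$ is unbounded. We choose $\varphi(y)$ in this set and above all earlier values. Every chain active at $y$ is either active at $x$ or equal to $\mathrm{m}(y)$, and so ($*$) holds at $y$.

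The resulting map is an order-preserving injection. Applying ($*$) to active chains of length $n-1$, we see that it maps all traces of length $n$ into $R$. \qed

\section{Random threads}\label{s4}

\subsection{Threads}
Let $K$ be a positive integer. Given $c_1,\dots,c_k\in[2K]$, where $k\leq K$, we define increasing sequences of indices $\sigma_1,\dots,\sigma_k$ recursively by
\begin{equation}\label{thread}
\sigma_i\coloneqq\begin{cases}\sigma_{c_i}\con i&\text{if } c_i<i,\\ (i)&\text{if } c_i\geq i.\end{cases}
\end{equation}
We call them \textit{threads}. The thread $\sigma_i$ ends with $i$ and depends only on $c_1,\dots,c_i$. If $v_1,\dots,v_k$ are any objects and $\sigma=(i_1,\dots,i_j)$, then we set $v_\sigma\coloneqq(v_{i_1},\dots,v_{i_j})$.

\begin{defn}
A random sequence $(v_1,c_1,\dots,v_k,c_k)$ with finitely many possible values is \emph{fair} if, for every $i\in[k]$, the variable $c_i$ is uniformly distributed on $[2K]$ and is independent of $(v_1,c_1,\dots,v_{i-1},c_{i-1},v_i)$.
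\end{defn}

\begin{lem}\label{game}
Let $n,M\geq2$ be integers, and set $K\coloneqq M^n$. Let $(v_1,c_1,\dots,v_K,c_K)$ be fair. Let $H$ be a set such that, almost surely, no sequence $v_{\sigma_i}$ of length $n$ has all its terms in $H$. Then
\begin{equation}
\frac1K\sum_{i=1}^K\mathbb{P}(v_i\in H)\leq\frac{2n}{M}.
\end{equation}
\end{lem}

\begin{proof}
Call a thread $\sigma$ \textit{full} if all terms of $v_\sigma$ belong to $H$. Let $F_j(i)$ be the number of indices $i'<i$ such that $\sigma_{i'}$ is full and has length $j$. The \textit{phase} of $i$ is the least $j\in[n]$ with $F_j(i)<M^{n-j}$. It exists because $F_n(i)=0$.

Let $A_{i,j}$ be the event that $v_i\in H$ and $i$ has phase $j$. This event is determined by $(v_1,c_1,\dots,c_{i-1},v_i)$. Let $B_{i,j}\subseteq A_{i,j}$ be the event that, in addition, $\sigma_i$ is full and has length $j$. On $A_{i,j}$, at least $M^{n-j+1}$ values of $c_i$ lead to $B_{i,j}$. Indeed, if $j=1$, then each of the $K=M^n$ values $c_i>K$ does. If $j\geq2$, then there are $F_{j-1}(i)\geq M^{n-j+1}$ earlier full threads of length $j-1$, and $c_i$ may point to any of them. By fairness,
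\[ \mathbb{P}(B_{i,j})\geq\frac{M^{n-j+1}}{2K}\,\mathbb{P}(A_{i,j}). \]
When $B_{i,j}$ occurs, the counter $F_j$ increases by one from a value less than $M^{n-j}$. So, for fixed $j$, at most $M^{n-j}$ of the events $B_{1,j},\dots,B_{K,j}$ occur. Consequently,
\[ \sum_{i=1}^K\mathbb{P}(A_{i,j})\leq\frac{2K}{M^{n-j+1}}\cdot M^{n-j}=\frac{2K}{M}. \]
The lemma follows by summing over $j\in[n]$.
\end{proof}

\subsection{Proof of Theorem \ref{weighted}}
Restricting $\F$ to a subset of $X$ cannot decrease $w_\F$, so we may assume that $X=\kappa\coloneqq(2^\lambda)^+$. Apply Proposition \ref{rich} with $\theta=\lambda$ to the relations $R_n\coloneqq[\kappa]^n\setminus\F$, where $n\geq2$. If (i) fails, then the resulting set $\{t_i:i<\lambda^+\}$ has a finite subset outside $\F$. Since $\F$ is hereditary, we may take this subset to have $n\geq2$ elements. For this $n$, the relation $R_n$ is rich.

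Let $M\geq2$ and $K\coloneqq M^n$. Let $T$ be the tree of all words over $[2K]$ of length less than $K$. Given $c_1,\dots,c_K\in[2K]$, put $v_i\coloneqq(c_1,\dots,c_{i-1})\in T$ for $i\in[K]$. For $1\leq i<K$, give the node $v_{i+1}=(c_1,\dots,c_i)$ the mark $v_{\sigma_i}$, which depends only on this node. Then $v_{\sigma_i}$ is active at $v_{i'}$ whenever $i<i'$. By \eqref{thread}, every $v_{\sigma_i}$ is a trace. In particular, $T$ is a marked forest.

Let $\varphi\colon T\to\kappa$ be an injection which maps all traces of length $n$ into $R_n$. Choose $c_1,\dots,c_K$ independently and uniformly, and let $\nu$ be the average of the distributions of $\varphi(v_1),\dots,\varphi(v_K)$. If $H\in\F$, then $\varphi^{-1}(H)$ includes no trace of length $n$. So $\nu(H)\leq2n/M$ by Lemma \ref{game}.

The support of $\nu$ has at most $(2K)^K\leq\exp(M^{2n})$ points. Given a large $N$, we take $M\coloneqq\lfloor(\log N)^{1/(2n)}\rfloor$ and obtain $w_\F(N)\leq 2n/M$. Thus (ii) holds with $c=1/(3n)$. \qed

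\section{Equalizing the levels}\label{s5}

Let $T$ and $T'$ be marked forests. We say that $H\subseteq T\times T'$ is \textit{$n$-free} if there are no traces $(x_1,\dots,x_n)$ of $T$ and $(x'_1,\dots,x'_n)$ of $T'$ with $(x_j,x'_j)\in H$ for every $j\in[n]$. Our goal in this section is the following finite statement.

\begin{prop}\label{flat}
For all integers $n,M\geq2$ there are marked forests $T,T'$ and a nonempty set $V\subseteq T\times T'$ with
\begin{equation}
|V|\leq\exp\exp(M^{3n})
\end{equation}
such that every $n$-free subset of\, $V$ has at most $\frac{2n}{M}|V|$ elements.
\end{prop}

\subsection{Layered systems}
Fix $n$ and $M$, and set $K\coloneqq M^n$. We denote the two coordinate projections of a product of forests by $p$ and $p'$.

\begin{defn}\label{system}
Let $k\in[K]$. A \emph{$k$-layered system} consists of marked forests $T$ and $T'$, pairwise disjoint sets $V_1,\dots,V_k\subseteq T\times T'$ of the same cardinality, and a nonempty set
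\[ \Omega\subseteq V_1\times[2K]\times\dots\times V_k\times[2K] \]
such that the following hold for the uniformly random element $(v_1,c_1,\dots,v_k,c_k)$ of\, $\Omega$.
\begin{enumerate}
\item[(a)] This sequence is fair, and every $v_i$ is uniformly distributed on $V_i$.
\item[(b)] For every outcome and all $i<i'\leq k$, the sequence $p(v_{\sigma_i})$ is a chain which is active at $p(v_{i'})$, and $p'(v_{\sigma_i})$ is a chain which is active at $p'(v_{i'})$.
\item[(c)] We have $|\Omega|=(2K)^k\,|V_k|$.
\end{enumerate}
\end{defn}

By (b) and \eqref{thread}, in a layered system
\begin{equation}\label{traces}
p(v_{\sigma_i})\text{ and }p'(v_{\sigma_i})\text{ are traces, for every outcome and every } i\in[k].
\end{equation}

\begin{lem}\label{step}
Let $k<K$, and set $L\coloneqq(2K)^k$. If there is a $k$-layered system with set of outcomes $\Omega$, then there is a $(k+1)$-layered system with $2KL\,|\Omega|^L$ outcomes.
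\end{lem}

\begin{proof}
Let $T,T',V_1,\dots,V_k,\Omega$ be the given system. For $\omega=(v_1,c_1,\dots,v_k,c_k)\in\Omega$ set $x_\omega\coloneqq p(v_k)$ and $z_\omega\coloneqq p(v_{\sigma_k})$. By \eqref{traces}, $z_\omega$ is a trace of $T$ which ends at $x_\omega$.

\medskip
\noindent\textsc{Step 1:} \textit{the forests.}
For every word $u$ over the alphabet $\Omega$ of length less than $L$, take a copy $T_u\coloneqq\{u\}\times T$ of the marked forest $T$. For every word $u$ of length $L$, let $T_u$ consist of a single new node $e_u$. Let $\widehat T$ be the disjoint union of all these forests, joined as follows. For every $u$ of length less than $L$ and every $\omega\in\Omega$, each root of $T_{u\con\omega}$ becomes a child of $(u,x_\omega)$, and its mark is the copy of $z_\omega$ in $T_u$.

A chain which is active at a node of $T_u$ remains active at that node in $\widehat T$. Hence all marks are traces, and $\widehat T$ is a marked forest. If $w\in\Omega^L$ begins with $u\con\omega$, then $e_w$ is greater than or equal to one of the former roots of $T_{u\con\omega}$. Thus we have the following property.
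\begin{enumerate}
\item[($\dagger$)] If $w\in\Omega^L$ begins with $u\con\omega$, then the copies in $T_u$ of $z_\omega$ and of all chains active at $x_\omega$ are active at $e_w$.
\end{enumerate}
We build $\widehat T'$ from $T'$ in the same way, using $p'$ instead of $p$. We denote its new nodes by $e'_w$.

\medskip
\noindent\textsc{Step 2:} \textit{the layers.}
For $w\in\Omega^L$ and $l\in[L]$ let
\[ \ell(w,l)\coloneqq(w_1,\dots,w_{l-1},*,w_{l+1},\dots,w_L) \]
be the axis-parallel line through $w$ in direction $l$. Let $\Lambda$ be the set of these lines, so that $|\Lambda|=L|\Omega|^{L-1}$. For $\ell=\ell(w,l)$ define $\iota_\ell\colon T\times T'\to\widehat T\times\widehat T'$ by
\begin{equation}\label{iota}
\iota_\ell(x,x')\coloneqq\Big(\big((w_1,\dots,w_{l-1}),x\big),\ \big((w_L,w_{L-1},\dots,w_{l+1}),x'\big)\Big).
\end{equation}
The two words in \eqref{iota} together determine $\ell$. So the maps $\iota_\ell$ are injections with pairwise disjoint images. Write $\overline w$ for the reversal of $w$, and set
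\[ \widehat V_i\coloneqq\bigcup_{\ell\in\Lambda}\iota_\ell(V_i)\ \text{ for } i\in[k],\qquad
\widehat V_{k+1}\coloneqq\big\{(e_w,e'_{\overline w}):w\in\Omega^L\big\}. \]
These sets are pairwise disjoint. By (c), for every $i\in[k]$ we have
\[ |\widehat V_i|=L\,|\Omega|^{L-1}\,|V_i|=|\Omega|^L=|\widehat V_{k+1}|. \]

\medskip
\noindent\textsc{Step 3:} \textit{the outcomes.}
Let $(w,l,c)\in\Omega^L\times[L]\times[2K]$. Write $\ell=\ell(w,l)$ and $w_l=(v_1,c_1,\dots,v_k,c_k)$, and form the sequence
\begin{equation}\label{outcome}
\big(\iota_\ell(v_1),c_1,\ \dots,\ \iota_\ell(v_k),c_k,\ (e_w,e'_{\overline w}),c\big).
\end{equation}
Let $\widehat\Omega$ be the set of these sequences. The sequence \eqref{outcome} determines $(w,l,c)$. Therefore
\[ |\widehat\Omega|=2KL\,|\Omega|^L=(2K)^{k+1}|\widehat V_{k+1}|, \]
which is condition (c).

The map $(w,l)\mapsto(\ell(w,l),w_l)$ is a bijection from $\Omega^L\times[L]$ onto $\Lambda\times\Omega$. So, for a uniformly random outcome, $\ell$ and $w_l$ are independent and uniformly distributed. This gives condition (a) for the indices $i\leq k$. It also holds for $i=k+1$, because $w$ is uniform and $c$ is uniform and independent of $(w,l)$.

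Condition (b) for $i'\leq k$ is inherited from the given system. It remains to consider $i'=k+1$. Set $\omega\coloneqq w_l$. For $i<k$ the chain $p(v_{\sigma_i})$ is active at $x_\omega$, and for $i=k$ it equals $z_\omega$. Since $w$ begins with $(w_1,\dots,w_{l-1})\con\omega$, property ($\dagger$) shows that $p(\iota_\ell(v_{\sigma_i}))$ is active at $e_w$ for every $i\leq k$. Since $\overline w$ begins with $(w_L,\dots,w_{l+1})\con\omega$, the same argument in $\widehat T'$ shows that $p'(\iota_\ell(v_{\sigma_i}))$ is active at $e'_{\overline w}$.
\end{proof}

\subsection{Proof of Proposition \ref{flat}}
Two one-point forests, with $V_1=T\times T'$ and $\Omega_1=V_1\times[2K]$, form a $1$-layered system. By Lemma \ref{step}, for every $k\in[K]$ we obtain a $k$-layered system with set of outcomes $\Omega_k$. Since $2\leq2K\leq(2K)^k\leq|\Omega_k|$, we have
\[ \log|\Omega_{k+1}|\leq\big((2K)^k+2\big)\log|\Omega_k|\leq(2K)^{k+1}\log|\Omega_k|. \]
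As $\log|\Omega_1|\leq2K$, it follows that
\[ \log|\Omega_K|\leq(2K)^{K(K+1)/2}\leq\exp(K^3). \]
In the last system set $V\coloneqq V_1\cup\dots\cup V_K$. By (c), we have $|V|\leq|\Omega_K|\leq\exp\exp(M^{3n})$.

Let $H\subseteq V$ be $n$-free. By \eqref{traces} and (a), Lemma \ref{game} applies to $H$. The layers are disjoint and have the same cardinality, and so
\[ \frac{|H|}{|V|}=\frac1K\sum_{i=1}^K\frac{|H\cap V_i|}{|V_i|}=\frac1K\sum_{i=1}^K\mathbb{P}(v_i\in H)\leq\frac{2n}{M}. \]
This proves the proposition. \qed

\section{Proof of Theorem \ref{main}}\label{s6}

Set $\mu\coloneqq(2^\lambda)^+$ and $\kappa\coloneqq(2^\mu)^+$. Restricting $\F$ to a subset of $X$ cannot decrease $d_\F$, so we may assume that $X=\mu\times\kappa$. For $\alpha\in[\mu]^n$ and $\beta\in[\kappa]^n$ write
\[ \alpha\otimes\beta\coloneqq\{(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)\}. \]
We assume that (i) fails, and we prove (ii).

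\subsection{Embedding products of forests}
The point of the next lemma is that $n$ does not depend on the forests.

\begin{lem}\label{product}
There is an integer $n\geq2$ such that for all marked forests $T,T'$ there is an injection $\Phi\colon T\times T'\to X$ for which $\Phi^{-1}(H)$ is $n$-free for every $H\in\F$.
\end{lem}

\begin{proof}
For every $n\geq2$ and every finite $P\subseteq[\mu]^n$ set
\[ R_{n,P}\coloneqq\{\beta\in[\kappa]^n:\alpha\otimes\beta\notin\F\text{ for every }\alpha\in P\}. \]
There are at most $\mu$ such relations. Apply Proposition \ref{rich} to them with $\theta=\mu$, and let $(b_i)_{i<\lambda}$ be the first $\lambda$ terms of the resulting sequence.

Next, for every increasing tuple $\beta$ of length $n\geq2$ from $\{b_i:i<\lambda\}$ set
\[ R^\beta\coloneqq\{\alpha\in[\mu]^n:\alpha\otimes\beta\notin\F\}. \]
There are at most $\lambda$ such relations. Apply Proposition \ref{rich} to them with $\theta=\lambda$, and let $(a_i)_{i<\lambda}$ be the first $\lambda$ terms of the resulting sequence.

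The set $\{(a_i,b_i):i<\lambda\}$ has cardinality $\lambda$, so it is not homogeneous. Since $\F$ is hereditary, there are $n\geq2$ and $i_1<\dots<i_n<\lambda$ such that $\alpha\otimes\beta\notin\F$, where
\[ \alpha\coloneqq(a_{i_1},\dots,a_{i_n})\ \text{ and }\ \beta\coloneqq(b_{i_1},\dots,b_{i_n}). \]
We show that this $n$ is as desired.

Let $T,T'$ be marked forests. Since $\alpha\in R^\beta$, the relation $R^\beta$ is rich. Choose an order-preserving injection $\varphi\colon T\to\mu$ such that the set $P$ of images of traces of length $n$ is contained in $R^\beta$. This inclusion says that $\beta\in R_{n,P}$, and so $R_{n,P}$ is rich too. Choose an order-preserving injection $\psi\colon T'\to\kappa$ which maps all traces of length $n$ into $R_{n,P}$.

If $z$ and $z'$ are traces of length $n$ of $T$ and $T'$ respectively, then $\varphi(z)\otimes\psi(z')\notin\F$. By heredity, no member of $\F$ includes this set. Hence the map $\Phi(x,x')\coloneqq(\varphi(x),\psi(x'))$ has the required property.
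\end{proof}

\subsection{Completion of the proof}
Let $n$ be as in Lemma \ref{product}. Let $N$ be so large that
\[ M\coloneqq\big\lfloor(\log\log N)^{1/(3n)}\big\rfloor\geq2, \]
and let $T,T',V$ be given by Proposition \ref{flat}. Then $|V|\leq N$.

Let $S$ be the disjoint union of $r\coloneqq\lceil N/|V|\rceil$ copies of the marked forest $T$. The product $S\times T'$ contains $r$ disjoint copies of $V$, one for each copy of $T$. Their union $U$ satisfies $N\leq|U|\leq2N$, and every $n$-free subset of $U$ has at most $2n|U|/M\leq4nN/M$ elements.

Apply Lemma \ref{product} to $S$ and $T'$, and let $A$ be any $N$-element subset of $\Phi(U)$. Every member of $\F$ included in $A$ is the image of an $n$-free subset of $U$. Therefore
\begin{equation}
d_\F(N)\leq\frac{4nN}{M}\leq\frac{8nN}{(\log\log N)^{1/(3n)}}.
\end{equation}
Thus (ii) holds with $c=1/(4n)$. \qed

\subsection{Comments}
Theorem \ref{main} has the following consequence for Banach spaces. Let $X$ satisfy \eqref{card} for $\lambda=\aleph_0$, and let $(e_x)_{x\in X}$ be weakly null. By this we mean that $\{x:|e^*(e_x)|\geq\varepsilon\}$ is finite for every functional $e^*$ and every $\varepsilon>0$. For fixed $\varepsilon$, the subsets of the sets arising from functionals with $\|e^*\|\leq1$ form a hereditary family with no infinite homogeneous set. So there is $c>0$ such that, for every large $N$, there are $N$ indices among which no functional of norm at most one is of modulus at least $\varepsilon$ more than $N/(\log\log N)^c$ times.

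We have not determined the least cardinal for which Theorem \ref{main} holds. By Example \ref{ex}, it is greater than the continuum. Nor do we claim that the rate is optimal. The second logarithm comes from Lemma \ref{step}, and we do not know whether ZFC proves the existence of a cardinal on which density $N^{1-o(1)}$ forces an infinite homogeneous set.

\end{document}
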